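\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\I}{\infty}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Elementary proof of scattering for Zakharov]{An elementary proof of
small energy scattering for the radial Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Nakanishi that small radial
solutions of the 3D Zakharov system scatter in the energy space. It is carried
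out on the real line with explicit kernels, and needs no normal form, frequency
decomposition or resonance analysis.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of the 3D Zakharov system
\begin{equation}\label{eq:Zak}
 \begin{cases} i\dot u-\De u=nu,\\ \ddot n/\al^2-\De n=-\De|u|^2,\end{cases}
 \qquad (u,n,\dot n)|_{t=0}=(u_0,n_0,n_1),
\end{equation}
for $(u,n):\R^{1+3}\to\C\times\R$ and a fixed $\al>0$. Its mass and energy are
\[
 M=\int_{\R^3}|u|^2dx,\qquad
 E=\int_{\R^3}|\nabla u|^2+\frac{|D^{-1}\dot n|^2/\al^2+n^2}{2}-n|u|^2\,dx,
\]
with $D=\sqrt{-\De}$. We take the data in the radial energy space
\[
 \cH=H^1_r(\R^3)\times L^2_r(\R^3)\times\dot H^{-1}_r(\R^3).
\]
By a \emph{weak solution} we mean a distributional solution for which
$(u,n,\dot n)$ is weakly continuous in $\cH$.

The system comes from Zakharov's work \cite{Zak} on Langmuir waves. For small
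data there is a global solution, which is continuous in $\cH$ and conserves $M$
and $E$ (Bourgain and Colliander \cite{BoCo}), and there is no other weak
solution (Masmoudi and Nakanishi \cite{MN2}). Guo and Nakanishi \cite{GN} proved
that this solution scatters. They removed the non-resonant interactions by a
normal form, and estimated the resulting bilinear, boundary and cubic terms in
Besov spaces, using the radial Strichartz estimates of \cite{GW}. The normal form
is also used in the extensions to data with angular regularity \cite{GLNW,Guo}
and to large radial data \cite{GNW,GN2}. Kato and Kinoshita \cite{KK} obtained
radial scattering at the critical regularity, replacing the normal form by
modulation spaces and a case analysis of the resonances; see \cite{BC} for an
account of both methods. Localized data without symmetry were treated in
\cite{HPS}.

Any proof has to deal with two problems: the potential $n$ decays slowly, and it
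is one derivative less regular than $u$. After multiplication by $|x|$, the
system becomes a Schr\"odinger equation and a transport equation on the line. The
first problem is then settled by a pointwise bound on the Schr\"odinger kernel
and the maximal theorem. We avoid the second one by never estimating $nu$ at the
$H^1$ level. Two product estimates give the scattering of the wave, and that of
$u$ in $L^2$. To pass from $L^2$ to $H^1$ it is enough to know that no kinetic
energy is lost at $t=\I$, and we read this off from the correlation
$\int u(t+h)\bar u(t)\,dx$, using the same product estimates.

\begin{thm}[Guo--Nakanishi \cite{GN}]\label{thm}
Let $(u_0,n_0,n_1)$ be sufficiently small in $\cH$, and let $(u,n)$ be the global
solution of \eqref{eq:Zak}. For each sign there is exactly one solution
$(u^\pm,n^\pm)$ of the free equations
$i\dot u^\pm-\De u^\pm=0$, $\ddot n^\pm/\al^2-\De n^\pm=0$ such that
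\[
 \|u(t)-u^\pm(t)\|_{H^1}+\|n(t)-n^\pm(t)\|_{L^2}
 +\|\dot n(t)-\dot n^\pm(t)\|_{\dot H^{-1}}\to0\qquad(t\to\pm\I).
\]
\end{thm}

\begin{rem}
All the space-time estimates are proved below. The deepest facts quoted for them
are the Hardy--Littlewood maximal theorem and the Hardy--Littlewood--Sobolev
inequality on $\R$. The results of \cite{BoCo,MN2} serve only to give a meaning
to ``the'' solution. We show that \emph{every} weak solution that stays small in
$\cH$ scatters, and such a solution can also be obtained by compactness
(Remark~\ref{rem:exist}). Unlike the contraction argument in \cite{GN}, ours does
not estimate the difference of two solutions.
\end{rem}

\begin{rem}
Most of the ingredients are classical. Lemma \ref{lem:smooth} is the smoothing
estimate of Kenig, Ponce and Vega \cite{KPV1}, who applied such estimates to the
Zakharov system locally in time \cite{KPV2}; see \cite{HTZ} for another physical
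space approach to the local theory. Lemma \ref{lem:Str} is the usual $TT^*$
argument, applied to the known improvement of one-dimensional decay by weights
(cf.\ \cite{KS}, and \cite{HK} for weighted radial Strichartz estimates). The
maximal function was used for radial 3D waves by Klainerman and Machedon
\cite{KM}, and the optimization in Lemma \ref{lem:pot} follows Hedberg
\cite{Hed}. Using a time derivative to avoid the derivative loss goes back to
Ozawa and Tsutsumi \cite{OT}. Deducing strong convergence from the energy is also
familiar, and was done for the subsonic limit in \cite{MN1}. We are not aware of
an earlier proof of Theorem \ref{thm} along the present lines.
\end{rem}

\section{Transform of the system}

The scaling $(u,n)\mapsto(\la u,\la^2n)(\la^2t,\la x)$ changes $\al$ into
$\la\al$, so we assume $\al=1$. Let $y(t)=\|(u,n,\dot n)(t)\|_\cH$. Since
$|\int n|u|^2dx|\le\|n\|_{L^2}\|u\|_{L^4}^2\lec y^3$, the conservation laws give
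$y(t)^2\lec y(0)^2+y(t)^3$ when $y(0)$ is small. By continuity,
\begin{equation}\label{eq:small}
 \e:=\sup_{t\in\R}\|(u,n,\dot n)(t)\|_\cH\lec\|(u_0,n_0,n_1)\|_\cH .
\end{equation}
From now on $(u,n)$ is any weak solution for which $\e>0$ is small.

\begin{rem}\label{rem:exist}
A weak solution satisfying \eqref{eq:small} can be constructed without
\cite{BoCo}, in the manner of \cite{SS}. Apply the projection
$\Pi_K=1_{D\le K}$ to the data and to both right-hand sides of \eqref{eq:Zak}.
The result is a locally Lipschitz ODE in $\Pi_K\cH$ that conserves $M$ and $E$.
Its solutions are therefore global and obey \eqref{eq:small} uniformly in $K$,
and their time derivatives are bounded in $H^{-2}$. By the theorems of
Arzel\`a--Ascoli and Rellich, a subsequence converges weakly in $\cH$ at each
time, with $u$ converging in $L^2_{\mathrm{loc}}$. This suffices to pass to the
limit in $nu$ and $|u|^2$.
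\end{rem}

We regard radial functions as even functions of $x\in\R$. The map
$f\mapsto\sqrt{2\pi}\,xf$ is unitary from $L^2_r(\R^3)$ onto the odd functions in
$L^2(\R)$, and it turns $\De$ into $\p_x^2$. Hence it is also unitary for the
$H^1$ and $\dot H^{-1}$ norms. \emph{All spatial norms and integrals below are
on $\R$.} The odd functions $v=xu$ and $m=xn$ satisfy
\[
 iv_t-v_{xx}=mu,\qquad m_{tt}-m_{xx}=-\p_x^2(|v|^2/x).
\]
Write $m_t=-p_x$ with $p(t)\in L^2$ even. Then $p_t+m_x=\p_x(|v|^2/x)$, since the
difference of the two sides is independent of $x$, and belongs to $H^{-1}$ after
testing in $t$. So $w=m+p$, whose odd and even parts are $m$ and $p$, solves a
transport equation:
\begin{equation}\label{eq:1D}
 \begin{cases} iv_t-v_{xx}=mu,\\ w_t+w_x=G:=\p_x(|v|^2/x),\end{cases}
 \qquad \|v(t)\|_{H^1}+\|w(t)\|_{L^2}\lec\e .
\end{equation}

For a time interval $I$ we use the following norms on $I\times\R$, and omit $I$
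when it is clear:
\begin{gather*}
 \|g\|_{Y(I)}=\|g\|_{L^\I_tL^2_x}+\|g\|_{L^\I_xL^2_t},\\
 \|v\|_{Z(I)}=\||x|^{-1/6}v\|_{L^3_tL^\I_x},\qquad
 \|f\|_{Z'(I)}=\||x|^{1/6}f\|_{L^{3/2}_tL^1_x}.
\end{gather*}
Since $u=v/x=\int_0^1v_x(t,\theta x)\,d\theta$, the inequalities of Schwarz and
Minkowski give
\begin{equation}\label{eq:Hardy}
 |u|\le|x|^{-1/2}\|v_x\|_{L^2_x},\qquad
 \|u\|_{L^2_x}\le2\|v_x\|_{L^2_x},\qquad \|u\|_Y\le2\|v_x\|_Y .
\end{equation}
If $v_j=xu_j$ $(j=1,2)$ are odd $H^1$ functions, then $v_j=o(|x|^{1/2})$ at the
origin. Hence $v_1\bar v_2/x$ is continuous there, and it belongs to
$W^{1,1}(\R)$ with
\begin{equation}\label{eq:Leib}
 \p_x(v_1\bar v_2/x)=\bar u_2\,\p_xv_1+u_1\,\p_x\bar v_2-u_1\bar u_2 .
\end{equation}
In particular $|G|\le(2|v_x|+|u|)|u|$, and both $G$ and $mu$ lie in
$L^\I_tL^1_x\subset L^\I_tH^{-1}_x$. Thus $v$ is Lipschitz in $H^{-1}$, and with
$S(t)=e^{-it\p_x^2}$ we have the integral equations
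\begin{gather}
 v(t)=S(t)v(0)-i\int_0^tS(t-s)(mu)(s)\,ds,\label{eq:intv}\\
 w(t_2,y+t_2)-w(t_1,y+t_1)=\int_{t_1}^{t_2}G(s,y+s)\,ds.\label{eq:intw}
\end{gather}

\section{Linear estimates and nonlinear estimates}

\subsection{Linear estimates}
We need two estimates for the Schr\"odinger equation and one for the transport
equation. In the first two, $I=[0,T]$ and
\[
 z(t)=S(t)\phi-i\int_0^tS(t-s)f(s)\,ds .
\]
All constants are independent of the time interval. By density it suffices to
prove these two lemmas for test functions $\phi$ and $f$.

\begin{lem}\label{lem:Str}
If $\phi$ and $f$ are odd in $x$, then $\|z\|_Z\lec\|\phi\|_{L^2}+\|f\|_{Z'}$,
and for any interval $J$,
\begin{equation}\label{eq:dual}
 \Big\|\int_JS(-s)f(s)\,ds\Big\|_{L^2}\lec\|f\|_{Z'(J)}.
\end{equation}
\end{lem}

\begin{proof}
The kernel of $S(t)$ is $(-4\pi it)^{-1/2}e^{-i(x^2+y^2)/4t}e^{ixy/2t}$. As
$\phi$ is odd and $|\sin\theta|\le|\theta|^{1/6}$,
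\[
 |S(t)\phi(x)|\le|t|^{-1/2}\int\Big|\sin\frac{xy}{2t}\Big||\phi(y)|\,dy
 \le|t|^{-2/3}|x|^{1/6}\||y|^{1/6}\phi\|_{L^1}.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/3}$ maps
$L^{3/2}(\R)$ to $L^3(\R)$. Hence
$\|\int_J|S(t-s)f(s)|\,ds\|_{Z(J)}\lec\|f\|_{Z'(J)}$, which bounds the Duhamel
term. Pairing this with $|f|$ bounds the square of the left side of
\eqref{eq:dual}. The estimate for $S(t)\phi$ is the dual of \eqref{eq:dual}.
\end{proof}

\begin{lem}[\cite{KPV1}]\label{lem:smooth}
We have $\|z_x\|_{L^\I_xL^2_t}\lec\|\phi\|_{\dot H^{1/2}}+\|f\|_{L^1_xL^2_t}$.
\end{lem}

\begin{proof}
In $\p_xS(t)\phi=c\int e^{it\xi^2+ix\xi}\xi\hat\phi(\xi)\,d\xi$, substitute
$\tau=\xi^2$ on each half-line. Plancherel's theorem in $t$ gives the bound for
the free part. Now let $\phi=0$, extend $f$ by zero, and denote by $\tilde z$ and
$\tilde f$ the Laplace transforms in $t$ at $\la=\delta+i\tau$, $\delta>0$. Then
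$(\kappa^2-\p_x^2)\tilde z=\tilde f$, where $\kappa^2=i\la$ and $\re\kappa>0$.
Therefore
\[
 \tilde z=\frac{e^{-\kappa|x|}}{2\kappa}*\tilde f,\qquad
 |\tilde z_x(\la,x)|\le\frac12\int|\tilde f(\la,y)|\,dy .
\]
Take the $L^2_\tau$ norm, use Minkowski and Plancherel, and let $\delta\to0$.
\end{proof}

For the transport equation, substituting $x=y+s$ and using Minkowski's inequality
gives, for any interval $J$,
\begin{equation}\label{eq:char}
 \Big\|\int_J|G(s,y+s)|\,ds\Big\|_{L^2_y}\le\|G\|_{L^1_xL^2_t(J)} .
\end{equation}
Put $F(y)=|w(0,y)|+\int_I|G(s,y+s)|\,ds$. By \eqref{eq:intw} we have
$|w(t,x)|\le F(x-t)$ for $t\in I$. So the wave is dominated on $I\times\R$ by two
travelling waves:
\begin{equation}\label{eq:trav}
 |m|+|p|\le F(x-t)+F(-x-t),\qquad \|F\|_{L^2}\lec\e+\|G\|_{L^1_xL^2_t(I)} .
\end{equation}

\subsection{Bilinear terms}
For $R\in2^\Z$ let $A_R=\{R\le|x|<2R\}$. We estimate each product on $A_R$ in two
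ways, and then sum the geometric series
\begin{equation}\label{eq:sum}
 \sum_{R\in2^\Z}\min(R^{3\gamma}a,R^{-\gamma}b)\lec_\gamma a^{1/4}b^{3/4}
 \qquad(a,b\ge0,\ \gamma>0).
\end{equation}
In the next two lemmas, $v=xu$ is any odd function in $L^\I_tH^1_x$, and the time
interval is arbitrary.

\begin{lem}\label{lem:pot}
If $|m(t,x)|\le F(x-t)+F(-x-t)$ with $F\ge0$, then
\[
 \|mu\|_{Z'}\lec\|F\|_{L^2}\|v\|_{L^\I_tL^2_x}^{1/2}\|v\|_Z^{1/2}.
\]
\end{lem}

\begin{proof}
Let $B(t)=\||x|^{-1/6}v(t)\|_{L^\I}$ and
\[
 \mu(t)=\sup_{R>0}\Big(\frac1R\int_{-R}^RF(x-t)^{3/2}dx\Big)^{2/3}.
\]
The maximal operator is bounded on $L^{4/3}(\R)$, so
$\|\mu\|_{L^2}\lec\|F\|_{L^2}$. For fixed $t$ we have
$\|m\|_{L^{3/2}(A_R)}\lec R^{2/3}\mu$, and $|v|\lec R^{1/6}B$ on $A_R$. By
H\"older's inequality,
\[
 \int_{A_R}|x|^{1/6}|mu|\,dx\lec\mu R^{-1/6}\|v\|_{L^3(A_R)}
 \lec\mu\min\big(R^{1/3}B,\,R^{-1/9}B^{1/3}\|v\|_{L^2}^{2/3}\big).
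\]
By \eqref{eq:sum}, $\||x|^{1/6}mu\|_{L^1_x}\lec\mu B^{1/2}\|v\|_{L^2_x}^{1/2}$.
It remains to apply H\"older's inequality in $t$, with $\frac23=\frac12+\frac16$.
\end{proof}

\begin{lem}\label{lem:prod}
For any function $g$,
\[
 \|gu\|_{L^1_xL^2_t}\lec\|g\|_Y\|v_x\|_{L^\I_tL^2_x}^{1/4}\|v\|_Z^{3/4}.
\]
\end{lem}

\begin{proof}
The bound $\|g\|_{L^q_tL^2(A_R)}\lec R^{1/q}\|g\|_Y$ holds for $q=2$ and $q=\I$,
hence also for $q=6$. We combine the cases $q=2$ and $q=6$, respectively, with
\[
 \|u\|_{L^\I_tL^\I(A_R)}\le R^{-1/2}\|v_x\|_{L^\I_tL^2_x},\qquad
 \|u\|_{L^3_tL^\I(A_R)}\le R^{-5/6}\|v\|_Z .
\]
Using Schwarz's inequality in $x$ first, we obtain
\begin{align*}
 \int_{A_R}\|gu\|_{L^2_t}\,dx&\lec R^{1/2}\|gu\|_{L^2_tL^2(A_R)}\\
 &\lec\|g\|_Y\min\big(R^{1/2}\|v_x\|_{L^\I_tL^2_x},\,R^{-1/6}\|v\|_Z\big),
\end{align*}
and \eqref{eq:sum} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}

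It is enough to consider $t\to+\I$, because $(\bar u,n)(-t)$ is also a solution.
The free flow preserves the norm of $\cH$, so $(u^+,n^+)$ is unique if it exists.

\subsection{Global bounds}
Let $I=[0,T]$ and $X(T)=\|G\|_{L^1_xL^2_t(I)}$. Since we assume no extra
regularity, we first check that $\|v\|_{Z(I)}$ and $X(T)$ are finite. In this
paragraph only, constants may depend on $T$. We have
$|u|\lec\min(|x|^{-1/2},|x|^{-1})$. This shows that $\|v\|_{Z(I)}<\I$. It also
shows that $gu\in L^1_xL^2_t(I)$ whenever
\begin{equation}\label{eq:fin}
 g\in L^2(I\times\R)\quad\text{and}\quad
 \|g(\cdot,x)\|_{L^2(I)}\lec|x|^{-1/4}\ \text{ for }|x|<1 .
\end{equation}
For $0<\pm x<1$, apply \eqref{eq:intw} between the times $t$ and $t\pm\sigma$,
and average over $0<\sigma<1$. This follows the characteristic away from the
origin, and gives
\[
 |w(t,x)|\le\int_0^1(|w|+|G|)(t\pm s,x\pm s)\,ds .
\]
By \eqref{eq:Hardy}, $|y|^{1/2}(|w|+|G|)(t,y)$ is square integrable on
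$[-1,T+1]\times[-2,2]$. Hence Minkowski and Schwarz yield
$\|w(\cdot,x)\|_{L^2(I)}^2\lec\int_{|x|}^2dy/y$, and so $m$ satisfies
\eqref{eq:fin}. Now Lemma \ref{lem:smooth} and \eqref{eq:Hardy} give
$v_x,u\in Y(I)$. These functions satisfy \eqref{eq:fin} too, and thus $X(T)<\I$.

By dominated convergence $X$ is continuous, and $X(0)=0$. Suppose that
$X(T)\le\e$. Then \eqref{eq:trav} holds with $\|F\|_{L^2}\lec\e$, so
$\|m\|_Y+\|p\|_Y\lec\e$. Lemmas \ref{lem:Str} and \ref{lem:pot} give
\[
 \|v\|_Z\lec\e+\|mu\|_{Z'}\lec\e+\e^{3/2}\|v\|_Z^{1/2},
\]
whence $\|v\|_Z\lec\e$. Lemma \ref{lem:prod} now reads
$\|gu\|_{L^1_xL^2_t}\lec\e\|g\|_Y$. Taking $g=m$ and using
Lemma \ref{lem:smooth}, we get $\|u\|_Y\lec\|v_x\|_Y\lec\e$. Taking
$g=2|v_x|+|u|$, we get $X(T)\lec\e^2$, so $X(T)\le\e/2$ for small $\e$.
Consequently $X(T)\le\e$ for all $T$, and on the whole of $[0,\I)$ we have
\begin{equation}\label{eq:global}
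 \|G\|_{L^1_xL^2_t}+\|mu\|_{Z'}+\|v\|_Z+\|v_x\|_Y+\|u\|_Y+\|p\|_Y\lec\e .
\end{equation}

\subsection{Scattering in $L^2$}
The first three norms in \eqref{eq:global}, taken over $[t,\I)$, tend to $0$ as
$t\to\I$ by dominated convergence. So $S(-t)v(t)$ is Cauchy in $L^2$ by
\eqref{eq:intv} and \eqref{eq:dual}, and $w(t,\cdot+t)$ is Cauchy in $L^2$ by
\eqref{eq:intw} and \eqref{eq:char}. Thus there are an odd $v_+$ and a real $w_+$
such that
\begin{equation}\label{eq:L2}
 \|v(t)-S(t)v_+\|_{L^2}+\|w(t)-w_+(\cdot-t)\|_{L^2}\to0\qquad(t\to\I).
\end{equation}
Let $m^+$ and $p^+$ be the odd and even parts in $x$ of $w_+(x-t)$. Then $m^+$
solves the free wave equation, $m^+_t=-p^+_x$, and
\[
 \|m-m^+\|_{L^2}^2+\|m_t-m_t^+\|_{\dot H^{-1}}^2
 =\|w(t)-w_+(\cdot-t)\|_{L^2}^2\to0 .
\]
This proves the theorem for the wave component, with $n^+=m^+/x$.

\subsection{Scattering in $H^1$}
Since $S(-t)v(t)$ is bounded in $H^1$, its limit $v_+$ belongs to $H^1$, and the
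convergence holds weakly in $H^1$. It is strong provided that
\begin{equation}\label{eq:goal}
 \|v_x(t)\|_{L^2}\to\|\p_xv_+\|_{L^2}\qquad(t\to\I).
\end{equation}
To prove this, we define for $h\ge0$
\[
 C_h(t)=\int v(t+h)\bar v(t)\,dx,\qquad C_h(\I)=\int(S(h)v_+)\bar v_+\,dx .
\]
By \eqref{eq:L2}, $C_h(t)\to C_h(\I)$ as $t\to\I$. As $v$ is bounded in $H^1$ and
Lipschitz in $H^{-1}$, we may differentiate $C_h$ in $t$ by the product rule, and
the terms containing $v_{xx}$ cancel. Put
\[
 q=v(t+h)\bar v(t)/x\in W^{1,1}(\R),\qquad P=\int_0^hp(t+s)\,ds .
\]
Then $P_x=m(t)-m(t+h)$, so $P\in H^1(\R)$, and
\begin{equation}\label{eq:corr}
 \p_tC_h(t)=-i\int\big(m(t+h)-m(t)\big)q\,dx=-i\int Pq_x\,dx .
\end{equation}
By \eqref{eq:global}, $\|P\|_{L^\I_xL^2_t(0,\I)}\lec h$. By \eqref{eq:Leib},
\[
 |q_x|\le|v_x(t+h)||u(t)|+\big(|v_x(t)|+|u(t)|\big)|u(t+h)| .
\]
Lemma \ref{lem:prod}, applied to $v$ and to $v(\cdot+h)$, and \eqref{eq:global}
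give $\|q_x\|_{L^1_xL^2_t(T,\I)}\lec\|v\|_{Z(T,\I)}^{3/4}$ for $T\ge0$, uniformly
in $h$. Integrating \eqref{eq:corr} over $(T,\I)$, we find
\begin{equation}\label{eq:key}
 |C_h(T)-C_h(\I)|\lec h\,\|v\|_{Z(T,\I)}^{3/4}\qquad(h\ge0).
\end{equation}
In particular $C_0(T)=C_0(\I)$.

Next we differentiate in $h$. By \eqref{eq:1D},
\[
 \p_hC_h(T)=i\int v_x(T+h)\bar v_x(T)\,dx-i\int m(T+h)v(T+h)\bar u(T)\,dx .
\]
The right side is continuous in $h$, because $v_x$ and $m$ are weakly continuous
in $L^2$, while $v$ is continuous in $L^\I$ by interpolation between $H^1$ and
$H^{-1}$. Also $\p_hC_h(\I)=i\|\p_xv_+\|_{L^2}^2$ at $h=0$. Dividing
\eqref{eq:key} by $h$ and letting $h\to+0$, we obtain
\[
 \Big|\|v_x(T)\|_{L^2}^2-\|\p_xv_+\|_{L^2}^2\Big|
 \lec\|v\|_{Z(T,\I)}^{3/4}+\|m(T)\|_{L^2}\|u(T)\|_{L^2}\|v(T)\|_{L^\I}.
\]
The first term on the right tends to $0$ as $T\to\I$, and so does
$\|v(T)\|_{L^\I}$. Indeed, $v(T)-S(T)v_+$ is bounded in $H^1$ and tends to $0$ in
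$L^2$, hence in $L^\I$. Moreover $\|S(T)v_+\|_{L^\I}\to0$, by the dispersive
estimate and the density of test functions in $H^1$.

This proves \eqref{eq:goal}. Hence $\|v(t)-S(t)v_+\|_{H^1}\to0$, and
Theorem \ref{thm} follows with $u^+=(S(t)v_+)/x$. \qed

\end{document}
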